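\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A Multi-Body Shearer--Fern\'andez--Procacci Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ursell function of a repulsive multi-body potential is dominated, configuration by configuration, by that of the hard-core pair gas which excludes any two particles able to take part in a common interaction. Consequently, Shearer's optimal condition holds for repulsive multi-body lattice gases, and hard spheres have the smallest Mayer radius among repulsive multi-body gases of a given range. Together with an estimate for complex interactions of unrestricted range, this gives a criterion for the absolute convergence of cluster expansions. It contains the multi-body Dobrushin--Sokal criterion of Neumann (2026) and yields the multi-body Fern\'andez--Procacci condition left open there.

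\bigskip

\noindent \emph{Mathematics Subject Classification}: 82B20 (82B21, 05C31, 05C65).

\medskip

\noindent \emph{Keywords}: Lattice gas; multi-body interactions; cluster expansions; Ursell function; Shearer's condition; deletion and contraction.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the convergence of Mayer expansions for classical gases with multi-body interactions. Its starting point is the Dobrushin--Sokal criterion for complex multi-body potentials on a lattice, which Neumann proved for zero-freeness in \cite{part-i} and for absolute convergence in \cite{part-ii}. We extend that criterion so that it includes the sharp theory of repulsive pair potentials.

That theory has several levels. The conditions of Koteck\'y and Preiss \cite{kp} and of Dobrushin and Sokal \cite{dobrushin, sokal} treat the neighbours of a site as independent. The condition of Fern\'andez and Procacci also uses the repulsion among these neighbours, see \cite{fp, bfp, faris, jk}. Finally, Shearer's condition, in the form given by Scott and Sokal \cite{shearer, scott-sokal}, is necessary and sufficient. The last two levels rest on the alternating signs of the Ursell function. These are lost in the presence of three-body terms, and a concise multi-body form of the Fern\'andez--Procacci condition is left open in \cite[Section~2.5]{part-ii}.

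The known multi-body results are of two kinds. Those of the first kind charge a site for each interaction term containing it. They include the criterion of \cite{part-i, part-ii}, the polymer expansions of \cite{ps, nf}, and the zero-free polydiscs for hypergraphs of bounded degree due to Galvin et al.\ \cite{galvin} and Bencs and Buys \cite{bencs-buys}. Such bounds deteriorate when many terms live on the same few sites. Results of the second kind depend only on the range. The best one known to us is due to Helmuth, Pappik and Perkins \cite{hpp}. For repulsive continuum gases of range $R$, they obtain a zero-free disc of radius $1/(\e B_R)$, where $B_R$ is the volume of a ball of radius $R$. This matches the Koteck\'y--Preiss bound for hard spheres.

Our first result, Theorem~\ref{thm:domination}, gives the optimal bound of the second kind, and it does so for each coefficient. Although the signs of the Ursell function no longer alternate, its modulus is at most that of the hard-core pair gas with the same range. Every convergence criterion for this pair gas therefore applies to the multi-body gas. The core of the proof is an inequality between the linear coefficients of the chromatic polynomials of a hypergraph and of a graph in which its edges are cliques (Proposition~\ref{prop:hypergraph}). The closest earlier inequality we know is Fadnavis's bound of the former coefficient by a number of spanning hyperforests \cite{fadnavis}, which extends Penrose's tree bound \cite{penrose}.

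Our second result, Theorem~\ref{thm:criterion}, applies to arbitrary complex potentials on a lattice. One splits the potential into a repulsive part, which is compared with a pair gas, and a remainder, which only enlarges the activities of that gas. With the trivial splitting we recover \cite[Theorem~2.1]{part-ii}, and even then the enlargement may be taken smaller than the product used there. The multi-body Fern\'andez--Procacci condition follows as Corollary~\ref{cor:fp}. Grouping the remainder into polymers is classical, see \cite{gk, ps}, and our use of it is modelled on the proof of \cite[Theorem~2.4]{part-ii}.

Section~\ref{sec:results} fixes the notation, states the results and compares them with earlier work. Section~\ref{sec:pair} collects what we need about repulsive pair gases. Section~\ref{sec:hypergraphs} contains the hypergraph inequality, and Section~\ref{sec:proofs} completes the proofs.

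\section{Setup and main results} \label{sec:results}

\subsection{Potentials and Ursell functions}

Let $\X$ be a set. A \emph{potential} $V$ is a symmetric function on the non-empty finite tuples over $\X$ with values in $\C \cup \{+\infty\}$. It is \emph{repulsive} if its values lie in $[0, +\infty]$. Its Mayer function is $f_V := \e^{-V} - 1$, where $\e^{-\infty} := 0$. For a tuple $\mathbf x \in \X^J$ with finite index set $J \neq \varnothing$, the Boltzmann factor and the Ursell function are
\[
	\kappa_V(\mathbf x) := \prod_{\varnothing \neq e \subset J} \e^{-V(\mathbf x_e)} \quad \text{and} \quad \varphi_V(\mathbf x) := \sum_{\mathfrak h} \prod_{e \in \mathfrak h} f_V(\mathbf x_e).
\]
Here $\mathbf x_e = (x_j)_{j \in e}$, and the sum runs over all sets $\mathfrak h$ of non-empty subsets of $J$ that connect $J$. On the empty tuple, $\kappa_V := 1$ and $\varphi_V := 0$. A \emph{pair potential} vanishes on all tuples whose length is not two.

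\subsection{Mayer series on a lattice}

A \emph{lattice} is a finite or countable set $\X$. We follow the notation of \cite{part-ii}. Tuples over $\Lambda \subset \X$ are identified, up to order, with finitely supported multi-indices $\mathbf n \in \mathbf N(\Lambda)$, and $\delta_x$ is the multi-index of one particle at $x$. Tuples without repeated entries are identified with finite subsets $X \Subset \X$. For a function $a$ on $\X$, we put $a^X := \prod_{x \in X} a(x)$, and we define $a^{\mathbf n}$ likewise. We use the convention $0 \cdot \infty = 0$.

For an activity $z : \X \to \C$, the partition function and the Mayer series are
\[
	Z_\Lambda(z) := \sum_{\mathbf n \in \mathbf N(\Lambda)} \frac{z^{\mathbf n}}{\mathbf n!} \kappa_V(\mathbf n) \quad \text{and} \quad M_\Lambda(z) := \sum_{\mathbf n \in \mathbf N(\Lambda)} \frac{z^{\mathbf n}}{\mathbf n!} \varphi_V(\mathbf n),
\]
and $Z_\Lambda = \exp(M_\Lambda)$ as formal power series. The quantity to be bounded is
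\[
	\xi^V_\Lambda(x, z) := \sum_{\mathbf n \in \mathbf N(\Lambda)} \frac{|z|^{\delta_x + \mathbf n}}{\mathbf n!} |\varphi_V(\delta_x + \mathbf n)| \in [0, +\infty].
\]
It majorises the one-point correlation if $x \in \Lambda$ and the effective activity if $x \notin \Lambda$. It also controls the Mayer series, since
\be \label{eq:mayer}
	\sum_{\mathbf n \in \mathbf N(\Lambda)} \frac{|z|^{\mathbf n}}{\mathbf n!} |\varphi_V(\mathbf n)| \leq \sum_{x \in \Lambda} \xi^V_\Lambda(x, z).
\ee

The potential $V$ is \emph{simple} if $\kappa_V$ vanishes on tuples with a repeated entry. Since $\varphi_V$ depends only on $\kappa_V$, and $\e^{-V(x)}$ can be absorbed into $z(x)$, we always normalise simple potentials by $V(x) = 0$, $V(x, x) = +\infty$ and $V = 0$ on longer tuples with a repeated entry. A simple potential is then just a function on $\{X \Subset \X \mid |X| \geq 2\}$.

Fix $\alpha : \X \to \R_+ := [0, +\infty)$ and put $r := \frac{\alpha}{1 + \alpha}$. Neumann's theorem \cite[Theorem~2.1]{part-ii} states that, for a simple potential $V$, the condition
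\be \label{eq:neumann}
	|z(x)| \prod_{X \ni x,\, |X| \geq 2} \max\{|\e^{-V(X)}|, 1 + |f_V(X)| \alpha^S \mid \varnothing \neq S \subset X \setminus \{x\}\} \leq r(x)
\ee
for all $x \in \X$ implies
\be \label{eq:conclusion}
	\xi^V_{\X \setminus \{x\}}(x, z) \leq r(x) \quad \text{and} \quad \xi^V_\X(x, z) \leq \alpha(x) \quad \text{for all } x \in \X.
\ee
By \eqref{eq:mayer}, the bounds \eqref{eq:conclusion} give $Z_\Lambda(z) = \exp(M_\Lambda(z)) \neq 0$ for every $\Lambda \Subset \X$, with an absolutely convergent Mayer series. They are also the only hypothesis of the finer estimates in \cite[Corollary~2.2]{part-ii}.

\subsection{Domination by a pair gas}

Let $\X$ be any set. A repulsive pair potential $W$ \emph{dominates} a repulsive potential $U$ if
\begin{itemize}
	\item[(D1)] $U(x, y) \leq W(x, y)$ for all $x, y \in \X$, and
	\item[(D2)] whenever $n \geq 3$ and $U(x_1, \ldots, x_n) > 0$, we have $W(x_i, x_j) = +\infty$ for all $i \neq j$.
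\end{itemize}
Thus a repulsive pair potential dominates itself. The hard-core potential of a graph $G$, which is $+\infty$ on equal or adjacent sites and zero otherwise, dominates every repulsive potential supported on the cliques of $G$.

\begin{theorem} \label{thm:domination}
	If $W$ dominates $U$, then $|\varphi_U(\mathbf x)| \leq |\varphi_W(\mathbf x)|$ for every finite tuple $\mathbf x$.
\end{theorem}

There is no assumption on the number, order or strength of the terms of $U$, and $U$ need not be simple. On a lattice, we obtain the multi-body version of Shearer's theorem.

\begin{cor} \label{cor:shearer}
	Let $G$ be a graph on a finite set $\Lambda$ and let $p : \Lambda \to \R_+$. Let $\mathcal V$ be the class of simple repulsive potentials vanishing on all sets that are not cliques of $G$. The following are equivalent:
	\begin{itemize}
		\item[(i)] $\sum_{Y \subset S \text{ independent in } G} (-p)^Y > 0$ for every $S \subset \Lambda$.
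		\item[(ii)] $M_\Lambda(z)$ converges absolutely for all $V \in \mathcal V$ and $|z| \leq p$.
		\item[(iii)] $Z_\Lambda(z) \neq 0$ for all $V \in \mathcal V$ and $|z| \leq p$.
	\end{itemize}
\end{cor}

\subsection{The convergence criterion}

Now let $V$ be any simple potential on a lattice $\X$. A \emph{splitting} of $V$ consists of a simple repulsive potential $U$, a pair potential $W$ dominating $U$, and a potential $V'$, supported on sets of at least two distinct sites, such that $V = U + V'$. Note that $W$ is simple by (D1). In the \emph{trivial splitting}, $U = W$ consists of the self-exclusion alone.

Put $g := f_{V'}$. Real numbers $m(x, X) \geq 1$, indexed by $x \in X \Subset \X$ with $|X| \geq 2$, are \emph{admissible weights} if
\be \label{eq:weights}
	\prod_{x \in T} m(x, X) \geq
	\begin{cases}
		|1 + g(X)| & \text{if } T = X, \\[1mm]
		\displaystyle 1 + |g(X)| \prod_{y \in X \setminus T} \frac{\alpha(y)}{m(y, X)} & \text{if } \varnothing \neq T \subsetneq X.
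	\end{cases}
\ee
This is a separate condition for each $X$. One admissible choice is always
\be \label{eq:max-weights}
	m(x, X) = \max\{|1 + g(X)|, 1 + |g(X)| \alpha^S \mid \varnothing \neq S \subset X \setminus \{x\}\},
\ee
because then any single factor on the left of \eqref{eq:weights} suffices. Given admissible weights, we set
\[
	\Gamma(x) := \prod_{X \ni x,\, |X| \geq 2} m(x, X) \in [1, +\infty].
\]

\begin{theorem} \label{thm:criterion}
	Let $V$ be a simple potential with a splitting $(U, W, V')$ and admissible weights. Suppose that $z : \X \to \C$ and $p : \X \to \R_+$ satisfy
	\be \label{eq:criterion}
		|z(x)| \Gamma(x) \leq p(x) \quad \text{and} \quad \xi^W_\X(x, p) \leq \alpha(x) \quad \text{for all } x \in \X.
	\ee
	Then $\xi^V_\Lambda(x, z) \leq \xi^W_\Lambda(x, p)$ for all $\Lambda \subset \X$ and $x \in \X$, and \eqref{eq:conclusion} holds.
\end{theorem}

The second inequality in \eqref{eq:criterion} concerns only a repulsive pair gas, so any criterion for such gases can be inserted. That of Fern\'andez and Procacci gives one explicit inequality per site.

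\begin{cor} \label{cor:fp}
	Let $V$ be a simple potential with a splitting $(U, W, V')$ and admissible weights. If
	\be \label{eq:fp}
		|z(x)| \, \Gamma(x) \sum_{Y \Subset \X} \alpha^Y \kappa_W(Y) \prod_{y \in Y} \bigl(1 - \e^{-W(x, y)}\bigr) \leq \alpha(x)
	\ee
	for all $x \in \X$, then \eqref{eq:conclusion} holds.
\end{cor}

\subsection{Comments on the main results}

For the trivial splitting, the sum in \eqref{eq:fp} equals $1 + \alpha(x)$. With the weights \eqref{eq:max-weights}, condition \eqref{eq:fp} is then exactly \eqref{eq:neumann}. For a repulsive pair potential, the choice $U = W = V$ and $m = 1$ gives the Fern\'andez--Procacci condition of \cite{fp, faris, jk}.

If $V$ is repulsive and supported on the cliques of a graph $G$, we can take $U = V$ and $m = 1$, and \eqref{eq:fp} becomes
\[
	|z(x)| \sum_{Y \subset N[x] \text{ independent in } G} \alpha^Y \leq \alpha(x),
\]
where $N[x]$ consists of $x$ and its neighbours. So the original condition of \cite{fp} holds without change for these multi-body potentials. If $V$ is real and only its positive part is supported on the cliques of $G$, and if $\alpha \leq 1$, then \eqref{eq:max-weights} shows that it suffices to multiply the left-hand side by the local stability factor $\exp(\sum_{X \ni x} \max\{-V(X), 0\})$.

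The gain over \eqref{eq:neumann} can be a power of the range. Fix $k \geq 3$, forbid $k$ particles in any cube of $L^d$ sites of $\Z^d$, and let $z$ be constant. Each site lies in at least $\binom{L^d - 1}{k - 1}$ forbidden sets, so \eqref{eq:neumann} forces $|z| = O(L^{-(k-1)d})$ as $L \to \infty$. Corollary~\ref{cor:fp} applies as soon as $|z| \leq \e^{-1} (2L - 1)^{-d}$. This order is correct, because the partition function $\sum_{j < k} \binom{L^d}{j} z^j$ of one cube has a zero of modulus $O(L^{-d})$.

The weights give a second gain, present even for the trivial splitting. In \eqref{eq:neumann}, every site of $X$ pays the full cost of $X$, whereas \eqref{eq:weights} lets the sites share it. For instance, let $|X| = k$ and $|1 + g(X)| \leq 1$, and let $\alpha$ be a sufficiently small constant. Then the weights $(1 + |g(X)| \alpha)^{1/(k-1)}$ are admissible for $X$, while the factor in \eqref{eq:neumann} is $1 + |g(X)| \alpha$.

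Theorem~\ref{thm:domination} is an equality for $U = W$, and the natural relaxations of its hypotheses fail.
\begin{itemize}
	\item \emph{Cliques cannot be replaced by connected sets.} Forbid all triples $\{0, i, j\}$ with $1 \leq i < j \leq n$. Inclusion--exclusion gives $|\varphi(\{0, \ldots, n\})| = n - 1$, while the hard-core gas on the star centred at $0$ gives $1$.
	\item \emph{Repulsiveness cannot be replaced by $0 \leq \kappa \leq 1$.} On three sites, let $\e^{-V}$ be $\varepsilon < 1/3$ on pairs and $\varepsilon^{-3}$ on the triple. Then $\varphi = 3 - 3\varepsilon$, while the hard-core triangle gives $2$.
	\item \emph{It cannot be replaced by $|\e^{-V}| \leq 1$ either.} A pair with $\e^{-V} = -1$ has $|\varphi| = 2 > 1$.
\end{itemize}
This is why attractive and complex terms are assigned to $V'$. We make no claim that the factor $\Gamma$ is optimal.

\subsection{Relation to existing results}

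Put $\lambda_\Delta := (\Delta - 1)^{\Delta - 1} / \Delta^\Delta$. For hypergraph independence polynomials of maximal degree $\Delta$, condition \eqref{eq:neumann} gives \eqref{eq:conclusion} up to the radius $\lambda_{\Delta + 1}$. Bencs and Buys \cite{bencs-buys} proved zero-freeness up to $\lambda_\Delta$, which is optimal already for trees \cite{shearer, scott-sokal}. Theorem~\ref{thm:criterion} reaches their radius, with volume-independent bounds on the absolute series.

\begin{cor} \label{cor:degree}
	Let $\Delta \geq 3$ and let $V$ be simple and repulsive. Suppose that every site lies in at most $\Delta$ sets $X$ with $V(X) \neq 0$. Then \eqref{eq:conclusion} holds with $\alpha = 1/(\Delta - 2)$ whenever $|z| \leq \lambda_\Delta$.
\end{cor}

Next, let $\X = \R^d$. A potential has \emph{range} $R$ if it vanishes on tuples of diameter greater than $R$. Let $\lambda_{\mathrm{hs}}$ be the radius of convergence of the Mayer series of hard spheres with exclusion distance $R$.

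\begin{cor} \label{cor:continuum}
	Let $V$ be a measurable repulsive potential of range $R$ on $\R^d$, and let $z \in \C$ with $|z| < \lambda_{\mathrm{hs}}$. Then
	\[
		\sup_{x \in \R^d} \sum_{n \geq 0} \frac{|z|^{n+1}}{n!} \int_{(\R^d)^n} |\varphi_V(x, \mathbf y)| \, \mathrm d \mathbf y < \infty.
	\]
	In particular, the grand partition function of every bounded measurable $\Lambda \subset \R^d$ is non-zero, and its logarithm is $O(|\Lambda|)$ uniformly in $V$.
\end{cor}

Hard spheres belong to this class, so the series bound holds on no larger disc. The radius $1/(\e B_R)$ of \cite{hpp} is thereby raised to $2/(\e B_R)$ for $d = 1$, the exact value for hard rods, and to at least $0.51/B_R$ for $d = 2$ by \cite{fps}. The corollary also shows that the $k$-body hard spheres of \cite{hpp} have a Mayer radius at least as large as that of ordinary hard spheres. We do not decide whether it is strictly larger, a question raised there for the domain of analyticity.

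\section{Preliminaries on repulsive pair gases} \label{sec:pair}

The arguments of this section are variants of the standard inductions in \cite{shearer, scott-sokal, gk, bfp}. Throughout, $W$ is a simple repulsive pair potential on a lattice $\X$, and $\Lambda \Subset \X$ is fixed.

\subsection{Ratios of partition functions}

We call non-empty finite subsets of $\X$ \emph{polymers} and extend $W$ to them by
\[
	W(C, C') := \sum_{u \in C} \sum_{u' \in C'} W(u, u').
\]
This is again a simple repulsive pair potential, and overlapping polymers exclude each other. Its Ursell function is still denoted by $\varphi_W$. As for every repulsive pair potential, $(-1)^{n-1} \varphi_W \geq 0$ on tuples of length $n$, see \cite{scott-sokal} or \eqref{eq:pair-average} below.

Let $\P$ be the set of polymers contained in $\Lambda$, and let $\Xi(v)$ be the partition function of this gas on $\P$ with activities $v$. For $s \in [0, 1]^\Lambda$, write $sv$ for the activity $C \mapsto s^C v(C)$, and let $s^{\mathbf n} := \prod_C (s^C)^{n_C}$ for $\mathbf n \in \mathbf N(\P)$. By the alternating signs,
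\be \label{eq:Q}
	Q_v(s) := \frac{\Xi(-sv)}{\Xi(-v)} = \exp\Biggl( \sum_{\mathbf n \in \mathbf N(\P)} \frac{v^{\mathbf n}}{\mathbf n!} |\varphi_W(\mathbf n)| (1 - s^{\mathbf n}) \Biggr)
\ee
is a formal power series in $v$ with non-negative coefficients. For $v : \P \to \R_+$, we evaluate it in $[1, +\infty]$. Formal identities between series with non-negative coefficients remain valid under this evaluation. Since $1 - ab \leq (1 - a) + (1 - b)$ for $a, b \in [0, 1]$,
\be \label{eq:submult}
	Q_v(s s') \leq Q_v(s) \, Q_v(s').
\ee

For a polymer $C$, not necessarily in $\P$, define $\sigma_C \in [0, 1]^\Lambda$ by $\sigma_C(y) := \e^{-W(C, \{y\})}$. Thus $\sigma_C = \prod_{u \in C} \sigma_u$, where $\sigma_u := \sigma_{\{u\}}$. The presence of $C$ changes the activities of the other polymers from $v$ to $\sigma_C v$. Differentiating the logarithm of the partition function with respect to the activity of $C$ therefore gives
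\be \label{eq:root}
	\sum_{\mathbf n \in \mathbf N(\P)} \frac{v^{\mathbf n}}{\mathbf n!} |\varphi_W(\delta_C + \mathbf n)| = Q_v(\sigma_C).
\ee
At most one polymer covers a given $y \in \Lambda$, so $\Xi(-sv)$ is affine in $s(y)$. If $s_y$ denotes $s$ with its value at $y$ replaced by $1$, we obtain
\be \label{eq:recursion}
	Q_v(s) = Q_v(s_y) + (1 - s(y)) \sum_{C \in \P : y \in C} v(C) \, s^{C \setminus \{y\}} Q_v(s \sigma_C).
\ee

A site activity $p : \X \to \R_+$ is regarded as a polymer activity supported on singletons. Then \eqref{eq:root} reads $\xi^W_\Lambda(x, p) = p(x) Q_p(\sigma_x)$. For $x \notin \Lambda$, the partition functions $Z^W$ of the site gas formally satisfy
\be \label{eq:add-site}
	Z^W_{\Lambda \cup \{x\}}(-p) = Z^W_\Lambda(-p) \bigl(1 - \xi^W_\Lambda(x, p)\bigr),
\ee
and hence
\be \label{eq:geometric}
	\xi^W_{\Lambda \cup \{x\}}(x, p) = \sum_{j \geq 1} \xi^W_\Lambda(x, p)^j.
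\ee
By monotone convergence, \eqref{eq:geometric} extends to infinite $\Lambda$.

\subsection{Bounds from supersolutions}

\begin{lemma} \label{lem:super}
	Let $v : \P \to \R_+$ and $\Phi : [0, 1]^\Lambda \to [1, +\infty)$. If
	\[
		\Phi(s) \geq \Phi(s_y) + (1 - s(y)) \sum_{C \in \P : y \in C} v(C) \, \Phi(s \sigma_C)
	\]
	for all $s \in [0, 1]^\Lambda$ and $y \in \Lambda$, then $Q_v \leq \Phi$.
\end{lemma}

\begin{proof}
	Let $Q^{(N)}$ be the sum of the terms of $Q_v$ of degree less than $N$, so that $Q^{(0)} = 0 \leq \Phi$. Assume $Q^{(N)} \leq \Phi$. Truncating \eqref{eq:recursion} gives
	\[
		Q^{(N+1)}(s) \leq Q^{(N+1)}(s_y) + (1 - s(y)) \sum_{C \in \P : y \in C} v(C) \, \Phi(s \sigma_C).
	\]
	For $s \equiv 1$, we have $Q^{(N+1)}(s) = 1 \leq \Phi(s)$. Induction on the number of sites with $s(y) < 1$ now yields $Q^{(N+1)} \leq \Phi$. Let $N \to \infty$.
\end{proof}

The first application compares a polymer gas with a site gas.

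\begin{lemma} \label{lem:polymer-site}
	Let $p : \Lambda \to \R_+$ be such that $Q_p$ is finite, and put $q(u) := Q_p(\sigma_u)$. If $v : \P \to \R_+$ satisfies
	\[
		\sum_{C \in \P : y \in C} v(C) \, q^{C \setminus \{y\}} \leq p(y)
	\]
	for all $y \in \Lambda$, then $Q_v \leq Q_p$.
\end{lemma}

\begin{proof}
	By \eqref{eq:submult}, $Q_p(s \sigma_C) \leq Q_p(s \sigma_y) \, q^{C \setminus \{y\}}$ for $y \in C$. Hence
	\[
		\sum_{C \in \P : y \in C} v(C) \, Q_p(s \sigma_C) \leq p(y) \, Q_p(s \sigma_y).
	\]
	By \eqref{eq:recursion} for $p$, Lemma~\ref{lem:super} applies with $\Phi = Q_p$.
\end{proof}

The second application is the known Fern\'andez--Procacci bound for pair gases \cite{fp, faris, jk}, whose short proof we include. Let $\Psi(x)$ denote the sum in \eqref{eq:fp}.

\begin{lemma} \label{lem:fp}
	If $p : \X \to \R_+$ satisfies $p \Psi \leq \alpha$, then $\xi^W_\X(x, p) \leq \alpha(x)$ for all $x \in \X$.
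\end{lemma}

\begin{proof}
	For $a : \Lambda \to \R_+$, put $F(a) := Z^W_\Lambda(a \alpha)$. Repulsiveness gives $F(a + b) \leq F(a) F(b)$. Moreover, $F(1 - \sigma_y) \leq \Psi(y)$ for every $y \in \X$. Since $1 - s \sigma_y = (1 - \sigma_y) + (1 - s) \sigma_y$, it follows that
	\[
		p(y) F(1 - s \sigma_y) \leq \alpha(y) F((1 - s) \sigma_y).
	\]
	On the other hand, for $y \in \Lambda$,
	\[
		F(1 - s) = F(1 - s_y) + (1 - s(y)) \, \alpha(y) F((1 - s) \sigma_y).
	\]
	So Lemma~\ref{lem:super} applies with $v = p$ and $\Phi(s) = F(1 - s)$. This gives $\xi^W_\Lambda(x, p) \leq p(x) F(1 - \sigma_x) \leq \alpha(x)$. Let $\Lambda \uparrow \X$.
\end{proof}

\section{Deletion and contraction in hypergraphs} \label{sec:hypergraphs}

\subsection{Signed sums of connected hypergraphs}

In this section, a \emph{hypergraph} $H$ on a finite set $J \neq \varnothing$ is a finite family of non-empty subsets of $J$, called edges, with repetitions allowed. Graphs have neither loops nor repeated edges, and a single vertex counts as a clique. We put
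\[
	c(H) := \sum_{F \subset H : F \text{ connects } J} (-1)^{|F|},
\]
the linear coefficient of the chromatic polynomial of $H$. Adding or removing an edge $e$ does not affect whether $F$ connects $J$ if $e$ is a singleton or is contained in another member of $F$. This has two consequences. First, $c(H) = 0$ if $H$ has a singleton edge. Second, an edge containing another member of $H$ can be deleted without changing $c(H)$.

For a partition $\mathfrak p$ of $J$, let $H / \mathfrak p$ be the family of the images of the edges of $H$ under the quotient map $J \to \mathfrak p$. For a graph $G$, let $G \cdot \mathfrak p$ be the graph obtained from $G / \mathfrak p$ by discarding singletons and repetitions. If all blocks other than $S$ are singletons, we write $H / S$ and $G \cdot S$. The image of a clique of $G$ is a clique of $G \cdot \mathfrak p$.

Distinguishing whether $F$ contains a given edge $e$ yields
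\be \label{eq:dc-hyper}
	c(H) = c(H - e) - c((H - e) / e).
\ee
For a graph, $t(G) := (-1)^{|J| - 1} c(G)$ therefore satisfies
\be \label{eq:dc-graph}
	t(G) = t(G - e) + t(G \cdot e).
\ee
An edgeless graph has $t = 1$ if $|J| = 1$ and $t = 0$ otherwise. In particular, $t(G) \geq 0$ for every $G$.

\subsection{Contracting an edge that lies in many triangles}

\begin{lemma} \label{lem:triangles}
	If $u$ and $v$ are adjacent in $G$ and have at least $d \geq 0$ common neighbours, then
	\[
		t(G) \geq (d + 1) \, t(G \cdot \{u, v\}).
	\]
\end{lemma}

\begin{proof}
	We use induction on the number of edges. Let $D$ be the set of common neighbours of $u$ and $v$, and put $G' := G \cdot \{u, v\}$.

	Suppose first that there is a vertex $w \notin D \cup \{u, v\}$. If $w$ is isolated, then $t(G) = t(G') = 0$. Otherwise, choose an edge $e \ni w$. In both $G - e$ and $G \cdot e$, the vertices $u$ and $v$ are distinct and adjacent and have at least $|D|$ common neighbours. Since $w \notin D$, no other edge of $G$ has the same image $e'$ in $G'$ as $e$. Identifying $u$ with $v$ thus turns $G - e$ into $G' - e'$ and $G \cdot e$ into $G' \cdot e'$. By \eqref{eq:dc-graph} and the induction hypothesis,
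	\[
		t(G) \geq (d + 1) \bigl( t(G' - e') + t(G' \cdot e') \bigr) = (d + 1) \, t(G').
	\]

	It remains to consider $J = D \cup \{u, v\}$. For a graph $L$, let $L^+$ be obtained by adding a vertex adjacent to all others, and let $a(L)$ be the number of acyclic orientations of $L$. Then $t(L^+) = a(L)$. Indeed, both sides equal $1$ for edgeless $L$, and both satisfy \eqref{eq:dc-graph} for the edges of $L$, the right-hand side by Stanley's recursion \cite{stanley}. With $L := G[D]$, we have $G' = L^+$ and $G = (L^+)^+$. So it suffices to show
	\[
		a(L^+) \geq (|D| + 1) \, a(L).
	\]
	This is the usual insertion argument. Given an acyclic orientation of $L$, fix a compatible linear order of $D$ and insert the new vertex in any of the $|D| + 1$ positions. Orienting along the resulting order gives $|D| + 1$ distinct acyclic orientations of $L^+$ that extend the given one.
\end{proof}

\subsection{Hypergraphs supported on cliques}

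We use the LYM inequality \cite{lubell}: if $\mathcal A$ is a family of subsets of a $d$-element set, none of which contains another, then $\sum_{A \in \mathcal A} \binom{d}{|A|}^{-1} \leq 1$.

\begin{prop} \label{prop:hypergraph}
	Let $H$ be a hypergraph and $G$ a graph on $J$. If every edge of $H$ is a clique of $G$, then $|c(H)| \leq t(G)$.
\end{prop}

\begin{proof}
	We use induction on the number of edges of $G$. We may assume that $H$ has no singleton edge and that no member of $H$ contains another. If $G$ has no edges, then neither has $H$, and the claim is an equality.

	Otherwise, choose an edge $\{u, v\}$ of $G$ whose endpoints have the least possible number $d$ of common neighbours. Let $e_1, \ldots, e_k$ be the edges of $H$ containing $\{u, v\}$, where possibly $k = 0$. Let $H_0$ consist of the other edges, and put $H_i := H_0 \cup \{e_1, \ldots, e_i\}$. Repeated use of \eqref{eq:dc-hyper} gives
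	\[
		c(H) = c(H_0) - \sum_{i=1}^k c(H_{i-1} / e_i).
	\]
	The edges of $H_0$ are cliques of $G - \{u, v\}$, and those of $H_{i-1} / e_i$ are cliques of $G \cdot e_i$. All these graphs have fewer edges than $G$, so
	\be \label{eq:induction}
		|c(H)| \leq t(G - \{u, v\}) + \sum_{i=1}^k t(G \cdot e_i).
	\ee

	Fix $i$ and write $e_i = \{u, v, w_1, \ldots, w_j\}$. The $w_l$ are common neighbours of $u$ and $v$, so $j \leq d$. Put $S_l := \{u, v, w_1, \ldots, w_l\}$ for $0 \leq l \leq j$, and let $l \geq 1$. By the minimality of $d$, the adjacent vertices $u$ and $w_l$ have at least $d$ common neighbours in $G$. At most $l$ of these lie in $S_{l-1}$. In $G \cdot S_{l-1}$, the contracted vertex and $w_l$ are therefore adjacent and have at least $d - l$ common neighbours. Lemma~\ref{lem:triangles} yields
	\[
		t(G \cdot S_{l-1}) \geq (d - l + 1) \, t(G \cdot S_l).
	\]
	Combining these inequalities for $l = 1, \ldots, j$, we get
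	\[
		t(G \cdot e_i) \leq \frac{t(G \cdot \{u, v\})}{d (d - 1) \cdots (d - j + 1)} \leq \binom{d}{j}^{-1} t(G \cdot \{u, v\}).
	\]

	The sets $e_i \setminus \{u, v\}$ are subsets of the $d$ common neighbours of $u$ and $v$, and none contains another. By the LYM inequality, the sum in \eqref{eq:induction} is at most $t(G \cdot \{u, v\})$. Now \eqref{eq:dc-graph} completes the induction.
\end{proof}

\section{Proof of the main results} \label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:domination}}

We prove a version for contracted tuples, which is needed for Theorem~\ref{thm:criterion}. Let $\mathbf x \in \X^J$ and let $\mathfrak p$ be a partition of $J$. Define
\[
	\varphi_U(\mathbf x; \mathfrak p) := \sum_{\mathfrak h} \prod_{e \in \mathfrak h} f_U(\mathbf x_e),
\]
where $\mathfrak h$ runs over the sets of non-empty subsets of $J$ for which $\mathfrak h / \mathfrak p$ connects $\mathfrak p$. Let $\varphi_W(\mathbf x / \mathfrak p)$ be the Ursell function of the blocks $P \in \mathfrak p$ for the pair potential $W(P, P') := \sum_{i \in P, j \in P'} W(x_i, x_j)$.

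\begin{lemma} \label{lem:contracted}
	If $W$ dominates $U$, then $|\varphi_U(\mathbf x; \mathfrak p)| \leq |\varphi_W(\mathbf x / \mathfrak p)|$. Moreover, $\varphi_U(\mathbf x; \mathfrak p) = 0$ if a block contains indices $i \neq j$ with $U(x_i, x_j) = +\infty$.
\end{lemma}

\begin{proof}
	Let $\omega_e$, for $\varnothing \neq e \subset J$, be independent and uniform on $(0, 1)$. Let $H$ consist of the sets $e$ with $\omega_e \leq 1 - \e^{-U(\mathbf x_e)}$, and let $G$ consist of the pairs $e$ with $\omega_e \leq 1 - \e^{-W(\mathbf x_e)}$. By (D1) and (D2), every edge of $H$ is a clique of $G$. Hence every edge of $H / \mathfrak p$ is a clique of $G \cdot \mathfrak p$.

	The probability of $\mathfrak h \subset H$ is $\prod_{e \in \mathfrak h} (-f_U(\mathbf x_e))$, so $\varphi_U(\mathbf x; \mathfrak p) = \E[c(H / \mathfrak p)]$. The edges of $G \cdot \mathfrak p$ are independent, and $\{P, P'\}$ is present with probability $1 - \e^{-W(P, P')}$. In the same way, therefore,
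	\be \label{eq:pair-average}
		(-1)^{|\mathfrak p| - 1} \varphi_W(\mathbf x / \mathfrak p) = \E[t(G \cdot \mathfrak p)] \geq 0.
	\ee
	The inequality follows from Proposition~\ref{prop:hypergraph}. In the situation of the last claim, $H / \mathfrak p$ always has a singleton edge, so $c(H / \mathfrak p) = 0$.
\end{proof}

Theorem~\ref{thm:domination} is the case in which all blocks are singletons. \hfill $\square$

\subsection{Proof of Theorem~\ref{thm:criterion} -- the remainder}

The next lemma sharpens \cite[Lemma~5.3]{part-ii}. Its proof removes one interaction term at a time, in the spirit of \cite{galvin, bencs-buys}.

\begin{lemma} \label{lem:remainder}
	Let $m$ be admissible weights and let $\Lambda' \Subset \X$. Put $\mathcal E_0 := \{X \subset \Lambda' \mid |X| \geq 2\}$ and, for $\mathcal E \subset \mathcal E_0$,
	\[
		\Gamma_{\mathcal E}(y) := \prod_{X \in \mathcal E : y \in X} m(y, X).
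	\]
	If $\zeta : \Lambda' \to \R_+$ satisfies $\zeta \, \Gamma_{\mathcal E_0} \leq \alpha$, then, for all $y \in \Lambda'$,
	\[
		\sum_{C \subset \Lambda' : y \in C} \zeta^{C \setminus \{y\}} |\varphi_{V'}(C)| \leq \Gamma_{\mathcal E_0}(y).
	\]
\end{lemma}

\begin{proof}
	For disjoint $S, Y \subset \Lambda'$, let $\psi_{\mathcal E}(S, Y)$ be the sum of $\prod_{X \in \mathfrak h} g(X)$ over all $\mathfrak h \subset \mathcal E$ whose edges lie in $S \cup Y$ and connect every point of $Y$ to $S$. Put
	\[
		K_{\mathcal E}(S) := \sum_{Y \subset \Lambda' \setminus S} \zeta^Y |\psi_{\mathcal E}(S, Y)|.
	\]
	Since $\psi_{\mathcal E_0}(\{y\}, Y) = \varphi_{V'}(\{y\} \cup Y)$, it suffices to prove $K_{\mathcal E}(S) \leq \Gamma_{\mathcal E}^S$ for all $\mathcal E$ and $S$. We use induction on $|\mathcal E|$.

	If no member of $\mathcal E$ meets $S$, both sides equal $1$. Otherwise, choose $X \in \mathcal E$ with $T := X \cap S \neq \varnothing$, and put $\mathcal E' := \mathcal E \setminus \{X\}$. Distinguishing whether $X \in \mathfrak h$ gives
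	\[
		\psi_{\mathcal E}(S, Y) = \psi_{\mathcal E'}(S, Y) + g(X) \, \mathbf 1_{\{X \setminus T \subset Y\}} \, \psi_{\mathcal E'}(S \cup X, Y \setminus X).
	\]
	If $T = X$, then $K_{\mathcal E}(S) = |1 + g(X)| K_{\mathcal E'}(S) \leq |1 + g(X)| \, \Gamma_{\mathcal E'}^S$. If $T \neq X$, then
	\begin{align*}
		K_{\mathcal E}(S) & \leq K_{\mathcal E'}(S) + |g(X)| \, \zeta^{X \setminus T} K_{\mathcal E'}(S \cup X) \\
		& \leq \Gamma_{\mathcal E'}^S \bigl( 1 + |g(X)| (\zeta \, \Gamma_{\mathcal E'})^{X \setminus T} \bigr).
	\end{align*}
	Here $\zeta(y) \Gamma_{\mathcal E'}(y) \leq \alpha(y) / m(y, X)$ for $y \in X$, because all weights are at least $1$. In both cases, \eqref{eq:weights} gives
	\[
		K_{\mathcal E}(S) \leq \Gamma_{\mathcal E'}^S \prod_{x \in T} m(x, X) = \Gamma_{\mathcal E}^S. \qedhere
	\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion} -- comparison of the series}

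By monotone convergence, it suffices to prove $\xi^V_\Lambda(x, z) \leq \xi^W_\Lambda(x, p)$ for $\Lambda \Subset \X$. Fix such a $\Lambda$ and $x \in \X$, and put $\Lambda' := \Lambda \cup \{x\}$. We use the notation of Section~\ref{sec:pair} for the volume $\Lambda$.

Since $f_V = f_U + g + f_U g$, the value $\varphi_V(\mathbf x)$ is a sum over pairs $(\mathfrak h, \mathfrak h')$ whose union connects $J$. The edges of $\mathfrak h$ carry factors $f_U$, and those of $\mathfrak h'$ carry factors $g$. Grouping the terms by the partition $\mathfrak p$ of $J$ into the components of $\mathfrak h'$, we find
\[
	\varphi_V(\mathbf x) = \sum_{\mathfrak p} \varphi_U(\mathbf x; \mathfrak p) \prod_{P \in \mathfrak p} \varphi_{V'}(\mathbf x_P).
\]
As $U$ is simple, Lemma~\ref{lem:contracted} shows that a term vanishes unless each $\mathbf x_P$ has distinct entries, that is, unless each $\mathbf x_P$ enumerates a polymer. For the remaining terms, the lemma bounds $|\varphi_U(\mathbf x; \mathfrak p)|$ by the modulus of $\varphi_W$ on these polymers.

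Put $w(C) := |z|^C |\varphi_{V'}(C)|$, and insert the bound into
\[
	\xi^V_\Lambda(x, z) = |z(x)| \sum_{n \geq 0} \frac{1}{n!} \sum_{\mathbf y \in \Lambda^n} |z(y_1) \cdots z(y_n)| \, |\varphi_V(x, \mathbf y)|.
\]
The block of the root gives a polymer $C$ with $x \in C \subset \Lambda'$. Any given $k$ further blocks give polymers in $\P$. The multinomial coefficients counting the partitions cancel against $1/n!$ and the numbers of enumerations of the polymers, leaving the factor $1/k!$. With \eqref{eq:root}, we obtain
\begin{align}
	\xi^V_\Lambda(x, z) & \leq \sum_{C \subset \Lambda' : x \in C} w(C) \sum_{k \geq 0} \frac{1}{k!} \sum_{C_1, \ldots, C_k \in \P} |\varphi_W(C, C_1, \ldots, C_k)| \prod_{i=1}^k w(C_i) \notag \\
	& = \sum_{C \subset \Lambda' : x \in C} w(C) \, Q_w(\sigma_C). \label{eq:polymer-bound}
\end{align}

By \eqref{eq:mayer}, \eqref{eq:criterion} and \eqref{eq:Q}, $Q_p \leq \exp(\sum_{y \in \Lambda} \alpha(y)) < \infty$. For $y \in \Lambda'$, put $q(y) := Q_p(\sigma_y)$ and $\zeta(y) := |z(y)| q(y)$. Then
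\[
	\zeta(y) \, \Gamma_{\mathcal E_0}(y) \leq p(y) q(y) = \xi^W_\Lambda(y, p) \leq \alpha(y).
\]
Lemma~\ref{lem:remainder} applies and gives, for all $y \in \Lambda'$,
\be \label{eq:polymer-weights}
	\sum_{C \subset \Lambda' : y \in C} w(C) \, q^{C \setminus \{y\}} \leq |z(y)| \, \Gamma_{\mathcal E_0}(y) \leq p(y).
\ee
Hence $Q_w \leq Q_p$ by Lemma~\ref{lem:polymer-site}, and $Q_w(\sigma_C) \leq q^C$ by \eqref{eq:submult}. Inserting this into \eqref{eq:polymer-bound} and using \eqref{eq:polymer-weights} once more, we arrive at
\[
	\xi^V_\Lambda(x, z) \leq q(x) \sum_{C \subset \Lambda' : x \in C} w(C) \, q^{C \setminus \{x\}} \leq p(x) q(x) = \xi^W_\Lambda(x, p).
\]

Finally, $\xi^W_\X(x, p) \leq \alpha(x)$ and \eqref{eq:geometric} imply $\xi^W_{\X \setminus \{x\}}(x, p) \leq r(x)$. The cases $\Lambda = \X$ and $\Lambda = \X \setminus \{x\}$ of the comparison therefore give \eqref{eq:conclusion}. \hfill $\square$

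\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:shearer}]
	The hard-core potential $W$ of $G$ belongs to $\mathcal V$ and dominates every member of $\mathcal V$. By \cite[Theorem~2.10]{scott-sokal}, (i) is equivalent both to the absolute convergence of the Mayer series of $W$ for $|z| \leq p$ and to the zero-freeness of its partition function there. So (i) implies (ii) by Theorem~\ref{thm:domination}, and (iii) implies (i). Lastly, (ii) implies (iii) because $Z_\Lambda = \exp(M_\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fp}]
	Put $p := |z| \Gamma$, which is finite by \eqref{eq:fp}. Lemma~\ref{lem:fp} gives \eqref{eq:criterion}, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
	Let $U$ be the pair part of $V$ and $V'$ the part of order at least three. Let $W$ be the hard-core potential of the graph $G$ formed by the pairs on which $V \neq 0$. Put $\theta := \Delta / (\Delta - 1)$. Set $m(x, X) := \theta$ if $V'(X) \neq 0$ and $m(x, X) := 1$ otherwise.

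	To check admissibility, let $a := \alpha / \theta$. Then $a = 2/3$ for $\Delta = 3$, and $a \leq 1/(\Delta - 2)$ for $\Delta \geq 4$. In both cases, $a \leq 1$, $a^2 \leq 1/(\Delta - 1)$ and $a \leq 2/(\Delta - 1)$. Hence $\theta \geq 1 + a^2$ and $\theta^2 \geq 1 + a$. As $-1 \leq g \leq 0$ and $g$ is supported on sets of size at least three, these two inequalities give \eqref{eq:weights} for $|T| = 1$ and for $|T| \geq 2$, respectively.

	Let $d_\Lambda(x)$ be the number of $G$-neighbours of $x$ in $\Lambda$. Since $\lambda_\Delta = \theta^{1 - \Delta} / \Delta$ and $\Gamma(x) \leq \theta^{\Delta - d_\X(x)}$, we have $|z| \Gamma \leq p$ for $p(x) := \theta^{1 - d_\X(x)} / \Delta$. We follow Shearer's induction to show that
	\be \label{eq:cavity}
		\xi^W_\Lambda(x, p) \leq p(x) \, \theta^{d_\Lambda(x)} \quad \text{for } x \notin \Lambda \Subset \X.
	\ee
	Let $y_1, \ldots, y_k$ be the neighbours of $x$ in $\Lambda$, and put $\Lambda_i := \Lambda \setminus \{y_1, \ldots, y_i\}$. By \eqref{eq:root} and a telescoping product of \eqref{eq:add-site},
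	\[
		\xi^W_\Lambda(x, p) = p(x) \prod_{i=1}^k \sum_{j \geq 0} \xi^W_{\Lambda_i}(y_i, p)^j.
	\]
	The neighbour $x$ of $y_i$ is not in $\Lambda_i$, so induction on $|\Lambda|$ gives $\xi^W_{\Lambda_i}(y_i, p) \leq 1/\Delta$. Each geometric series is thus at most $\theta$, which proves \eqref{eq:cavity}.

	It follows that $\xi^W_{\X \setminus \{x\}}(x, p) \leq \theta / \Delta = 1/(\Delta - 1)$. By \eqref{eq:geometric}, $\xi^W_\X(x, p) \leq 1/(\Delta - 2)$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
	Let $W(x, y) := +\infty$ for $|x - y| \leq R$ and $W(x, y) := 0$ otherwise. Then $W$ dominates $V$, so Theorem~\ref{thm:domination} bounds the series termwise by the one for $W$. The latter does not depend on $x$. By \eqref{eq:pair-average}, it is the Mayer series of the hard-sphere density with each term replaced by its modulus, and so it is finite for $|z| < \lambda_{\mathrm{hs}}$. Integrating over $x \in \Lambda$ bounds the absolute Mayer series of $V$ in $\Lambda$ by a constant times $|\Lambda|$. The exponential of the Mayer series is the partition function.
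\end{proof}

\begin{thebibliography}{99}

\bibitem{bencs-buys} F.~Bencs and P.~Buys, \emph{Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs}, Random Structures Algorithms (2025), arXiv:2306.00122.

\bibitem{bfp} R.~Bissacot, R.~Fern\'andez and A.~Procacci, \emph{On the convergence of cluster expansions for polymer gases}, J. Stat. Phys. \textbf{139} (2010), 598--617.

\bibitem{dobrushin} R.~L.~Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser.~2 \textbf{177} (1996), 59--81.

\bibitem{fadnavis} S.~Fadnavis, \emph{On the roots of hypergraph chromatic polynomials}, arXiv:1509.05950 (2015).

\bibitem{faris} W.~G.~Faris, \emph{Combinatorics and cluster expansions}, Probab. Surv. \textbf{7} (2010), 157--206.

\bibitem{fp} R.~Fern\'andez and A.~Procacci, \emph{Cluster expansion for abstract polymer models. New bounds from an old approach}, Comm. Math. Phys. \textbf{274} (2007), 123--140.

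\bibitem{fps} R.~Fern\'andez, A.~Procacci and B.~Scoppola, \emph{The analyticity region of the hard sphere gas. Improved bounds}, J. Stat. Phys. \textbf{128} (2007), 1139--1143.

\bibitem{galvin} D.~Galvin, G.~McKinley, W.~Perkins, M.~Sarantis and P.~Tetali, \emph{On the zeroes of hypergraph independence polynomials}, Combin. Probab. Comput. \textbf{33} (2024), 65--84.

\bibitem{gk} C.~Gruber and H.~Kunz, \emph{General properties of polymer systems}, Comm. Math. Phys. \textbf{22} (1971), 133--161.

\bibitem{hpp} T.~Helmuth, M.~Pappik and W.~Perkins, \emph{Simple analyticity criteria for repulsive multi-body potentials}, arXiv:2509.04287 (2025).

\bibitem{jk} S.~Jansen and L.~Kolesnikov, \emph{Cluster expansions: necessary and sufficient convergence conditions}, J. Stat. Phys. \textbf{189} (2022), arXiv:2112.13134.

\bibitem{kp} R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103} (1986), 491--498.

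\bibitem{lubell} D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{part-i} J.~P.~Neumann, \emph{A multi-body Dobrushin--Sokal criterion -- Part I}, arXiv:2508.12078 (2025).

\bibitem{part-ii} J.~P.~Neumann, \emph{A multi-body Dobrushin--Sokal criterion -- Part II}, arXiv:2606.29404 (2026).

\bibitem{nf} T.~X.~Nguyen and R.~Fern\'andez, \emph{High-temperature cluster expansion for classical and quantum spin lattice systems with multi-body interactions}, J. Stat. Phys. \textbf{191} (2024), arXiv:2307.10742.

\bibitem{penrose} O.~Penrose, \emph{Convergence of fugacity expansions for classical systems}, in: Statistical Mechanics: Foundations and Applications, Benjamin, New York, 1967, 101--109.

\bibitem{ps} A.~Procacci and B.~Scoppola, \emph{Polymer gas approach to $N$-body lattice systems}, J. Stat. Phys. \textbf{96} (1999), 49--68.

\bibitem{scott-sokal} A.~D.~Scott and A.~D.~Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

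\bibitem{shearer} J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem{sokal} A.~D.~Sokal, \emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}, Combin. Probab. Comput. \textbf{10} (2001), 21--77.

\bibitem{stanley} R.~P.~Stanley, \emph{Acyclic orientations of graphs}, Discrete Math. \textbf{5} (1973), 171--178.

\end{thebibliography}

\end{document}
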